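\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{introtheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Tree}{\N^{<\N}}
\newcommand{\Seq}{\N^{\le\N}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Sigma-continuity via Baire category]
  {Sigma-continuity with closed witnesses via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Carroy--Miller refinement of Solecki's
  basis theorem for Baire-class one functions. Beyond elementary
  topology, it uses only the Baire category theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{fibers} of a function $f \colon X \to Y$ between topological
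spaces are the preimages of the points of $Y$. We call $f$
\emph{$F_\sigma$-to-one} if each fiber is $F_\sigma$, \emph{Baire class
one} if each open set has $F_\sigma$ preimage, and
\emph{$\sigma$-continuous with closed witnesses} if $X$ has a countable
cover by closed sets to which $f$ restricts continuously. In the last
case, the preimage of a closed set meets each member of the cover in a
closed set, and is therefore $F_\sigma$.

By a \emph{topological embedding} of one space into another, we mean a
homeomorphism with a subspace. A \emph{topological embedding} of
$g \colon W \to Z$ into $f \colon X \to Y$ consists of topological
embeddings $\pi_X \colon W \to X$ and $\pi_Y \colon g(W) \to f(X)$
satisfying $f \circ \pi_X = \pi_Y \circ g$. Note that an embedding into
a restriction of $f$ is also an embedding into $f$.

Sharpening a theorem of Jayne--Rogers \cite{JR}, Solecki found two
functions, one of which embeds into any given Baire-class one function
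between Polish spaces that is not $\sigma$-continuous with closed
witnesses (see \cite[Theorem 3.1]{Sol}). Carroy--Miller split this
result into two dichotomies (see \cite[Theorems 1 and 2]{CM}). Here we
obtain both from a single construction, in which the function plays no
part.

In \S\ref{fans}, we carry out this construction. Set
$\Seq = \Tree \cup \Baire$, and for $s \in \Tree$, let $\calN_s$ be the
set of sequences in $\Seq$ having $s$ as an initial segment. Write
$\Seq_*$ for $\Seq$ with the coarsest topology in which every $\calN_s$
is clopen. We assemble embeddings of $\Seq_*$ from convergent sequences
of disjoint open sets, which we call fans.

In \S\ref{fibers}, we prove the first dichotomy by prescribing the
limits of the fans. Let $f_0 \colon \Seq_* \to \mathbb{R}$ be any
function that vanishes on $\Baire$ and maps $\Tree$ injectively into
$\{1/n \mid n \ge 1\}$.

\begin{introtheorem}[Carroy--Miller] \label{first}
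  Every Baire-class one function $f \colon X \to Y$ between Polish
  spaces satisfies exactly one of these conditions:
  \begin{enumerate}
    \item $f$ is $F_\sigma$-to-one.
    \item $f_0$ topologically embeds into $f$.
  \end{enumerate}
\end{introtheorem}

In \S\ref{sigma}, we prove the second by using fans whose pieces are
sent into disjoint open sets. Write $\Seq_{**}$ for $\Seq$ with the
coarsest topology in which both $\calN_s$ and $\{s\}$ are clopen for
every $s \in \Tree$, and let $f_1 \colon \Seq_* \to \Seq_{**}$ be the
identity.

\begin{introtheorem}[Carroy--Miller] \label{second}
  Every $F_\sigma$-to-one Baire-class one function $f \colon X \to Y$
  between Polish spaces satisfies exactly one of these conditions:
  \begin{enumerate}
    \item $f$ is $\sigma$-continuous with closed witnesses.
    \item $f_1$ topologically embeds into $f$.
  \end{enumerate}
\end{introtheorem}

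As observed in \cite{CM}, the theorems of Jayne--Rogers and Solecki for
Polish spaces are immediate consequences.

The proofs in \cite{CM} use three $\aleph_0$-dimensional variants of
the $\mathbb{G}_0$ dichotomy, a form of Saint Raymond's theorem on sets
with $F_\sigma$ sections, and three tree constructions.
Ka\v{c}ena--Motto Ros--Semmes use a recursion with twelve conditions to
obtain a Cantor set on which the oscillation of $f$ is controlled, and
then rejoin Solecki's proof to extract a basis function from it (see
\cite[Lemma 5 and Theorem 8]{KMS}). Carroy--Miller--Soukup \cite{CMS}
derive the Jayne--Rogers theorem from the open dihypergraph dichotomy,
and Carroy--Miller \cite{CMbases} obtain finer bases by repeatedly
refining an embedding. These last three papers, like Solecki's, also
treat analytic domains, which we do not. The saving here is that all
work in the range is done locally, before the recursion begins. No
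auxiliary dichotomy or change of topology is needed, and the first
Cantor set that we build is already the required one.

Several ingredients come from this earlier work. The recursion in
\S\ref{fans} is the one underlying Hurewicz's theorem \cite{Hur}, in
the infinitely-branching form seen in \cite[Proposition A.2]{CM} and
\cite[Theorem 1.1]{CMS}. The idea of witnessing discontinuity by a
convergent sequence of open sets goes back to Solecki's notion of
strong discontinuity in \cite{Sol}. The two-point argument by which we
find such a witness has a counterpart in \cite[Lemma 3]{KMS}, and the
passage to a discrete set of values also occurs in
\cite[Proposition 3.1]{CM}.

To keep the paper self-contained, we end with an appendix proving the
three standard facts that we use.

\section{Fans} \label{fans}

A \emph{fan} in a space $X$ consists of a point $x$, its \emph{center},
and pairwise disjoint non-empty open sets
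$B_0, B_1, \ldots \subseteq X \setminus \{x\}$, its \emph{blades}, such
that every neighborhood of $x$ contains all but finitely many blades.
Its \emph{pieces} are the sets $\{x\}, B_0, B_1, \ldots$. A family of
fans is \emph{dense} if every non-empty open set contains all pieces of
some member of the family.

For $s \in \Tree$, let $\calP_s$ be the partition of $\calN_s$ into the
cells $\{s\}, \calN_{s \conc 0}, \calN_{s \conc 1}, \ldots$. Two
distinct sequences lie in different cells of $\calP_s$, where $s$ is
their longest common initial segment. So a function on $\Seq$ is
injective as soon as it sends the cells of each $\calP_s$ to pairwise
disjoint sets.

\begin{proposition} \label{construction}
  Suppose that $X$ is a non-empty Polish space, $C \subseteq X$ is
  comeager, and $\calF$ is a dense family of fans in $X$. Then there is
  a topological embedding $\pi \colon \Seq_* \to X$ such that:
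  \begin{enumerate}
    \item $\pi(\Baire) \subseteq C$.
    \item For each $s \in \Tree$, some fan in $\calF$ has center
      $\pi(s)$ and blades $B_i \supseteq \pi(\calN_{s \conc i})$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix a compatible complete metric on $X$ and dense open sets $D_n$
  with $\bigcap_n D_n \subseteq C$. Set $U_\emptyset = X$. Given the
  non-empty open set $U_s$, choose a fan in $\calF$ contained in $U_s$,
  with center $x_s$ and blades $B_{s,i}$. For each $i \in \N$, choose a
  non-empty open set $U_{s \conc i}$ of diameter at most $2^{-|s|}$
  whose closure is contained in $B_{s,i} \cap D_{|s|}$.

  Set $\pi(s) = x_s$ for $s \in \Tree$, and let $\pi(b)$ be the unique
  point of $\bigcap_n U_{b \res n} = \bigcap_n \overline{U_{b \res n}}$
  for $b \in \Baire$. Then $\pi(\calN_s) \subseteq U_s$ for all
  $s \in \Tree$. This gives (1) and (2), and (2) implies that $\pi$ is
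  injective.

  The map $\pi$ is continuous at each $b \in \Baire$, as the diameters
  of the sets $U_{b \res n}$ tend to zero. It is continuous at each
  $s \in \Tree$, as it sends the open set
  $\calN_s \setminus \bigcup_{i < n} \calN_{s \conc i}$ into
  $\{x_s\} \cup \bigcup_{i \ge n} B_{s,i}$ for all $n \in \N$. Since
  $\Seq_*$ is compact (Proposition \ref{spaces}), $\pi$ is a
  topological embedding.
\end{proof}

In both applications, $C$ will be the set $C_f$ of continuity points of
a Baire-class one function $f$, which is comeager by Proposition
\ref{baire}. We call $f$ \emph{densely discontinuous} if the complement
of $C_f$ is dense. From now on, $d_X$ and $d_Y$ denote compatible
metrics on $X$ and $Y$.

\section{$F_\sigma$-to-one functions} \label{fibers}

We first treat functions with a dense and co-dense fiber.

\begin{proposition} \label{densefiber}
  Suppose that $f \colon X \to Y$ is a Baire-class one function between
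  non-empty Polish spaces, $y \in Y$, and both $f^{-1}(y)$ and its
  complement are dense. Then $f_0$ topologically embeds into $f$.
\end{proposition}

\begin{proof}
  As $f^{-1}(y)$ is dense, $f$ has constant value $y$ on $C_f$. Fix a
  basis $(W_n)_{n \in \N}$ of non-empty open subsets of $X$. Each $W_n$
  contains a point of $C_f$, and this point is a limit of points
  outside $f^{-1}(y)$. We can therefore choose $q_n \in W_n$ so that
  the distances $d_Y(f(q_n), y)$ strictly decrease to zero.

  Having two disjoint dense subsets, $X$ has no isolated points. So
  $q_n$ is the center of a fan contained in $W_n$: take the blades
  $\{x \in W_n \mid r_{i+1} < d_X(x, q_n) < r_i\}$, where the $r_i$
  decrease to zero quickly enough that these sets are non-empty.
  Choosing one such fan for each $n$ gives a dense family. Let $\pi$ be
  obtained by applying Proposition \ref{construction} to this family
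  and $C_f$.

  Then $f \circ \pi$ has constant value $y$ on $\Baire$, and maps
  $\Tree$ injectively into
  $\{f(q_n) \mid n \in \N\} \subseteq Y \setminus \{y\}$. Hence there
  is an injection $\pi_Y \colon f_0(\Seq_*) \to f(X)$ with
  $\pi_Y \circ f_0 = f \circ \pi$. It is continuous at $0$, since every
  neighborhood of $y$ contains all but finitely many of its values. As
  its domain is compact and all other points of it are isolated,
  $\pi_Y$ is a topological embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
  If $(\pi_X, \pi_Y)$ embeds $f_0$ into $f$, then the $\pi_X$-preimage
  of the fiber $f^{-1}(\pi_Y(0))$ is $\Baire$, so this fiber is not
  $F_\sigma$, by Proposition \ref{spaces}.

  Conversely, suppose that $f^{-1}(y)$ is not $F_\sigma$. Then its
  characteristic function is not $\sigma$-continuous with closed
  witnesses, so by Proposition \ref{kernel}, it has a densely
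  discontinuous restriction to some non-empty closed set $F$. Both
  $F \cap f^{-1}(y)$ and $F \setminus f^{-1}(y)$ are then dense in $F$,
  and Proposition \ref{densefiber} applies to $f \res F$.
\end{proof}

\section{Sigma-continuous functions} \label{sigma}

We say that $f \colon X \to Y$ \emph{separates} a fan if it sends the
pieces of the fan into pairwise disjoint open subsets of $Y$.

\begin{proposition} \label{separated}
  Suppose that $f \colon X \to Y$ is a densely discontinuous
  Baire-class one function between Polish spaces whose fibers are
  meager. Then the family of fans separated by $f$ is dense.
\end{proposition}

\begin{proof}
  Let $U \subseteq X$ be non-empty and open. Fix $w \in U$ and
  $\epsilon > 0$ such that every neighborhood of $w$ contains a point
  $w'$ with $d_Y(f(w), f(w')) > 2\epsilon$. For $x \in U$, set
  \[
    O_x = \operatorname{int}
      \{z \in U \mid d_Y(f(x), f(z)) > \epsilon\}.
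  \]
  We claim that $x \in \overline{O_x}$ for some $x \in U$. If this
  fails for $w$, then there exists $w' \in U \setminus \overline{O_w}$
  with $d_Y(f(w), f(w')) > 2\epsilon$. By the triangle inequality,
  every continuity point of $f$ in $U$ lies in $O_w \cup O_{w'}$. These
  points are dense in $U$, so $w' \in \overline{O_{w'}}$, proving the
  claim.

  Fix such an $x$. As $C_f$ is comeager and the fibers of $f$ are
  meager, we can recursively choose $c_i \in C_f \cap O_x$ with
  $d_X(c_i, x) < 2^{-i}$ and $f(c_i) \notin \{f(c_j) \mid j < i\}$. We
  can assume that $\{f(c_i) \mid i \in \N\}$ is discrete, for if one of
  its points is not isolated, then we can pass to a subsequence of the
  other points converging to it. As $d_Y(f(x), f(c_i)) > \epsilon$ for
  all $i$, the points $f(x), f(c_0), f(c_1), \ldots$ are distinct and
  still form a discrete set. They therefore have pairwise disjoint open
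  neighborhoods $V, V_0, V_1, \ldots$: around each, take the open ball
  whose radius is half its distance to the set of the others.

  By continuity at $c_i$, there is an open neighborhood
  $B_i \subseteq U$ of $c_i$ of diameter at most $2^{-i}$ with
  $f(B_i) \subseteq V_i$. The sets $\{x\}, B_0, B_1, \ldots$ are
  pairwise disjoint because their images are. As $c_i \to x$, they form
  a fan in $U$ separated by $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
  Suppose that $(\pi_X, \pi_Y)$ embeds $f_1$ into $f$. As $\Baire$ is
  closed in $\Seq_{**}$, there is a closed set $D \subseteq Y$ with
  $\pi_Y^{-1}(D) = \Baire$. Then $\pi_X^{-1}(f^{-1}(D)) = \Baire$, so
  $f^{-1}(D)$ is not $F_\sigma$, by Proposition \ref{spaces}. Thus (1)
  fails.

  Conversely, suppose that (1) fails. By restricting $f$ to the closed
  set given by Proposition \ref{kernel}, we can assume that $X$ is
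  non-empty and $f$ is densely discontinuous. The fibers of $f$ then
  have empty interior, and being $F_\sigma$, they are meager. By
  Proposition \ref{separated}, we can apply Proposition
  \ref{construction} to $C_f$ and the family of fans separated by $f$.
  Let $\pi$ be the resulting embedding, and define
  $\pi_Y \colon \Seq_{**} \to f(X)$ by $\pi_Y(t) = f(\pi(t))$. Then
  $\pi_Y \circ f_1 = f \circ \pi$, so we need only show that $\pi_Y$ is
  a topological embedding.

  It is continuous at the points of $\Tree$ because they are isolated,
  and at the points of $\Baire$ because $\pi$ is continuous and sends
  them into $C_f$. For each $s \in \Tree$, it sends the cells of
  $\calP_s$ into pairwise disjoint open sets. Hence $\pi_Y$ is
  injective, and the image of each cell of $\calP_s$ is relatively open
  in $\pi_Y(\calN_s)$. By induction on $|s|$, the sets $\pi_Y(\calN_s)$
  and $\pi_Y(\{s\})$ are relatively open in $\pi_Y(\calN_\emptyset)$,
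  which is the range of $\pi_Y$. As the sets $\calN_s$ and $\{s\}$ form
  a basis for $\Seq_{**}$ (Proposition \ref{spaces}), the proof is
  complete.
\end{proof}

\section*{Appendix: Standard facts}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{proposition}{0}

The first fact concerns the two topologies on $\Seq$ (compare
\cite[Proposition A.1]{CM}).

\begin{proposition} \label{spaces}
  The space $\Seq_*$ is compact, and $\Baire$ is not $F_\sigma$ in it.
  The sets $\calN_s$ and $\{s\}$, for $s \in \Tree$, form a basis for
  $\Seq_{**}$.
\end{proposition}

\begin{proof}
  Send $t \in \Seq$ to the binary sequence
  $0^{t(0)} 1 0^{t(1)} 1 \cdots$, padded with zeros if $t$ is finite.
  This is a bijection with $2^\N$ taking each $\calN_s$ to a clopen
  set. Its inverse is therefore a continuous bijection from a compact
  space to the Hausdorff space $\Seq_*$, hence a homeomorphism. The set
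  $\Tree$ corresponds to a countable dense subset of $2^\N$, which is
  not $G_\delta$ by the Baire category theorem.

  If $b \in \Baire$ and $n > |s|$, then $\calN_{b \res n}$ omits $s$
  and is either contained in or disjoint from $\calN_s$. So the sets
  $\calN_{b \res n}$ form a neighborhood basis at $b$ in $\Seq_{**}$.
  The remaining points of this space are isolated.
\end{proof}

The second is a Cantor--Bendixson argument.

\begin{proposition} \label{kernel}
  Suppose that $f \colon X \to Y$ is a function between Polish spaces
  that is not $\sigma$-continuous with closed witnesses. Then
  $f \res F$ is densely discontinuous for some non-empty closed set
  $F \subseteq X$.
\end{proposition}

\begin{proof}
  Call a set \emph{small} if it is covered by countably many closed
  subsets of $X$ to which $f$ restricts continuously. By second
  countability, the union of all small open sets is small, so its
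  complement $F$ is non-empty. Suppose that $U \subseteq X$ is open and
  $f \res (U \cap F)$ is continuous. Then $U \cap F$ is small, since it
  is $F_\sigma$. Hence $U$ is small, so $U \cap F = \emptyset$.
\end{proof}

The third is due to Baire (see also \cite[Theorem 24.14]{Kec}).

\begin{proposition} \label{baire}
  Suppose that $f \colon X \to Y$ is a Baire-class one function between
  Polish spaces. Then $C_f$ is comeager.
\end{proposition}

\begin{proof}
  Fix a countable basis for $Y$. Every point outside $C_f$ lies in
  $f^{-1}(V) \setminus \operatorname{int} f^{-1}(V)$ for some basic
  open set $V$. Each of these differences is $F_\sigma$ and has empty
  interior, so it is meager.
\end{proof}

\end{document}
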